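\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\CF}{\mathsf{f}}
\newcommand{\Vd}{\triangle}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{A Short Proof of the Asymptotics of Characteristic Polynomials\\
of Non-Hermitian Random Matrices with Independent Entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Afanasiev proved by supersymmetry that the bulk correlation functions of the
characteristic polynomials of a complex i.i.d.\ matrix differ asymptotically from
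those of the Ginibre ensemble by an explicit exponential of the fourth cumulant.
We give an elementary proof under the same moment assumption, including the values
of the constants. It consists of a finite expansion around the Gaussian ensemble,
H\"older's inequality for minors, and the law of large numbers for a Wishart matrix
of fixed size.
\end{abstract}

\section{Introduction}

Consider the random matrix
\begin{equation}\label{ens}
M_n=n^{-1/2}X,\qquad X=(x_{kl})_{k,l=1}^n,
\end{equation}
whose entries are independent copies of a complex random variable $x$ with
\begin{equation}\label{moments}
\E x=\E x^2=0,\qquad \E|x|^2=1 .
\end{equation}
By the circular law \cite{TV}, its eigenvalues fill the unit disc uniformly as
$n\to\infty$, so their typical spacing is $n^{-1/2}$. We study the correlation
functions of the characteristic polynomials on this scale:
\begin{equation}\label{fm}
\CF_m(Z)=\E\prod_{j=1}^m|\det(M_n-z_j)|^2,\qquad
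Z=\diag\{z_1,\dots,z_m\},\qquad z_j=z_0+\frac{\zeta_j}{\sqrt n}.
\end{equation}
Here $m$, $\zeta=(\zeta_1,\dots,\zeta_m)\in\mathbb C^m$ and $z_0$ are fixed, and $|z_0|<1$.

For Gaussian $x$, Akemann and Vernizzi \cite{AV} expressed $\CF_m$ as an $m\times m$
determinant. In the limit it involves the kernel
\[
K(\zeta,\omega)=e^{-|\zeta|^2/2-|\omega|^2/2+\zeta\bar\omega}.
\]
Non-integer moments at one point were found by Webb and Wong \cite{WW}. General laws
satisfying \eqref{moments} were treated by Afanasiev \cite{Af19}, who later allowed
$\E x^2\ne0$ as well \cite{Af22}. Recently Cipolloni and Landon \cite{CL} used Dyson
Brownian motion to handle non-integer exponents at mesoscopically separated points.
They assume that all moments of $x$ are finite. Under that assumption their result
contains part (ii) of the theorem below, but not part (i). For exact combinatorial
formulas for low moments of $\det X$ with real entries, see \cite{BLP}.

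Our purpose is to give a simpler proof of the main theorem of \cite{Af19}.
We write $\Vd(\zeta)=\prod_{j>k}(\zeta_j-\zeta_k)$.

\begin{thm}[Afanasiev]\label{th}
Assume \eqref{ens}--\eqref{fm} and $\E|x|^{2m}<\infty$. Put $\kappa=\E|x|^4-2$. Then
\begin{enumerate}[label=(\roman*)]
\item the correlation function satisfies
\[
\lim_{n\to\infty}n^{-\frac{m^2-m}{2}}\frac{\CF_m(Z)}{\CF_1(z_1)\cdots\CF_1(z_m)}
=e^{\frac{m^2-m}{2}(1-|z_0|^2)^2\kappa}\,
\frac{\det(K(\zeta_j,\zeta_k))_{j,k=1}^m}{|\Vd(\zeta)|^2};
\]
\item the moments at one point satisfy
\[
\E|\det(M_n-z_0)|^{2m}=\frac{(2\pi)^{m/2}}{\prod_{j=0}^{m-1}j!}\,
e^{\frac{m^2-m}{2}(1-|z_0|^2)^2\kappa}\,
n^{m^2/2}e^{mn(|z_0|^2-1)}(1+o(1)).
\]
\end{enumerate}
\end{thm}

\begin{rem}
When some of the $\zeta_j$ coincide, the quotient in (i) is defined by continuity.
When $m=1$, the factor containing $\kappa$ is read as $1$, and no fourth moment is needed.
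\end{rem}

The proof in \cite{Af19} writes $\CF_m$ as a Grassmann integral and introduces an
auxiliary matrix, commuting or anticommuting, for each cumulant of $x$. The resulting
integral in $2^{2m}$ real variables is evaluated by steepest descent near a manifold of
saddle points and by the Harish-Chandra/Itzykson--Zuber formula.

The proof below uses none of these tools. We expand $\CF_m$ in Gaussian inner products
of derivatives of the product of determinants with respect to the entries. Derivatives
of a determinant are minors, and H\"older's inequality shows that each derivative costs a
factor $n^{-1/2}$. This bound and a phase symmetry remove all terms except those in which
every differentiated entry is differentiated exactly twice on each side. The remaining
terms form an exponential series.

Several ingredients are known. The one-variable expansion is the classical Gram--Charlier
expansion, with It\^o's complex Hermite polynomials \cite{It}. The identity \eqref{AV} is
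from \cite{AV}. The duality \eqref{dual} is due to Grela \cite{Gr} and to Liu and Zhang
\cite{LZ}, and the latter already derive it by differentiating determinants. Its special case
\eqref{h} is the Gaussian representation of \cite{Af19}, and the matrices $\lambda_0V$ in
Lemma~\ref{lem:main} are the saddle points found there. The shift in Lemma~\ref{lem:shift}
is, for scalar $H$, the link between Ginibre moments and the Laguerre ensemble used by
Dea\~no and Simm \cite{DS}. What we add is the comparison argument, that is, the use of
Proposition~\ref{prop:exp} together with Lemmas~\ref{lem:bound} and~\ref{lem:main}.
All of these statements are proved below. The only random matrix results that we quote
are the Ginibre eigenvalue density and the complex Wishart density.

Section~\ref{sec:rep} contains the exact formulas and Section~\ref{sec:as} the
asymptotics. Each treats the Gaussian case first and the general case second.

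\subsection{Notations}

The matrices $G$ (of size $n\times n$) and $Q$ (of size $m\times m$) have independent
standard complex Gaussian entries. We put
\[
w_j=\sqrt n\,z_j,\qquad W=\sqrt n\,Z,\qquad \lambda_0=\sqrt{1-|z_0|^2},\qquad
D(X)=\prod_{j=1}^m\det(w_j-X),
\]
so that $\CF_m(Z)=n^{-mn}\E|D(X)|^2$. For polynomials in the entries of $X$, let
\[
\langle P_1,P_2\rangle=\E P_1(G)\overline{P_2(G)},\qquad \|P\|^2=\langle P,P\rangle .
\]
The operator norm of a matrix is $\|\cdot\|_{\op}$.

A \emph{position} is a pair $\nu=(k,l)\in\{1,\dots,n\}^2$, and
$\partial_\nu=\partial/\partial x_{kl}$. Multi-indices $\alpha,\beta$ assign to each position
an element of $\{0,\dots,m\}$. We write $\partial^\alpha=\prod_\nu\partial_\nu^{\alpha_\nu}$,
$|\alpha|=\sum_\nu\alpha_\nu$, and $\partial_S^2=\prod_{\nu\in S}\partial_\nu^2$ for a set $S$ of
positions. A set $U$ of positions is \emph{closed} if no index occurs exactly once among
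the $2|U|$ coordinates of its elements. Constants $C$ do not depend on $n$ or on the
multi-indices, and may change from line to line.

\section{Exact representations for $\CF_m$}\label{sec:rep}

We need two identities for the Gaussian ensemble and one expansion for the general one.

\begin{prop}\label{prop:gauss}
\begin{enumerate}[label=(\alph*)]
\item Let $e_n(t)=\sum_{l=0}^{n+m-1}t^l/l!$. For $u,v\in\mathbb C^m$,
\begin{equation}\label{AV}
\E\prod_{j=1}^m\det(u_j-G)\overline{\det(v_j-G)}
=\Bigg(\prod_{l=n}^{n+m-1}l!\Bigg)
\frac{\det(e_n(u_j\bar v_k))_{j,k=1}^m}{\Vd(u)\overline{\Vd(v)}}.
\end{equation}
\item For any $n\times n$ matrices $A_1,\dots,A_m,B_1,\dots,B_m$,
\begin{equation}\label{dual}
\E\prod_{j=1}^m\det(A_j-G)\overline{\det(B_j-G)}
=\E\det\begin{pmatrix}\bigoplus_jA_j&-Q\otimes I_n\\ Q^*\otimes I_n&\bigoplus_jB_j^*\end{pmatrix}.
\end{equation}
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:exp}
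There are numbers $c_{ps}$, $0\le p,s\le m$, determined by the law of $x$, such that
\begin{equation}\label{exp}
\E|D(X)|^2=\sum_{\alpha,\beta}\Big(\prod_\nu c_{\alpha_\nu\beta_\nu}\Big)
\langle\partial^\alpha D,\partial^\beta D\rangle .
\end{equation}
They satisfy $c_{00}=1$, $c_{ps}=0$ for $p+s\in\{1,2\}$, and, if $m\ge2$, $c_{22}=\kappa/4$.
Moreover, $\langle\partial^\alpha D,\partial^\beta D\rangle=0$ unless the set
$\{\nu:\alpha_\nu\ne\beta_\nu\}$ is closed.
\end{prop}

\subsection{Gaussian case: proof of Proposition~\ref{prop:gauss}}

(a) By \cite{Gi}, the eigenvalues $\xi=(\xi_1,\dots,\xi_n)$ of $G$ have density
$|\Vd(\xi)|^2/\prod_{l=1}^nl!$ with respect to the standard Gaussian measure on $\mathbb C^n$.
Laplace's expansion of the Vandermonde determinant of the $n+m$ points $(\xi,u)$ gives
\[
\Vd(\xi)\Vd(u)\prod_j\det(u_j-G)=\sum_{J}\pm\det(u_j^{\,l})_{l\in J}\,\det(\xi_i^{\,l})_{l\notin J},
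\]
where $J$ runs over the $m$-element subsets of $\{0,\dots,n+m-1\}$. The determinants in $\xi$
are orthogonal for the Gaussian measure, with squared norms $n!\prod_{l\notin J}l!$. Hence
$\Vd(u)\overline{\Vd(v)}$ times the left side of \eqref{AV} equals
\[
\Bigg(\prod_{l=n}^{n+m-1}l!\Bigg)\sum_J
\frac{\det(u_j^{\,l})_{l\in J}\,\overline{\det(v_j^{\,l})_{l\in J}}}{\prod_{l\in J}l!}.
\]
The Cauchy--Binet formula now gives \eqref{AV}.

(b) Both sides have the form $\E\det(\mathcal M+\mathcal Y)$, where
$\mathcal M=\bigoplus_jA_j\oplus\bigoplus_jB_j^*$ and $\mathcal Y=(y_{ab})$ is a centered
Gaussian matrix. By Wick's formula,
\[
\E\det(\mathcal M+\mathcal Y)=(e^{\mathcal L}\det)(\mathcal M),\qquad
\mathcal L=\frac12\sum_{a,b,c,d}\E\{y_{ab}y_{cd}\}\,\partial_{ab}\partial_{cd},
\]
where $\partial_{ab}$ differentiates in the $(a,b)$ entry of a $2mn\times2mn$ matrix. Label the first
$mn$ rows and columns by $(i,k)$ and the others by $(i,k)'$, with $i\le m$ and $k\le n$. Write
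$a=(i,k)$, $b=(i,l)$, $c=(j,l)'$, $d=(j,k)'$. On the left side $y_{ab}=-g_{kl}$ and
$y_{cd}=-\bar g_{kl}$. On the right side $y_{ad}=-q_{ij}$ and $y_{cb}=\bar q_{ij}$. The two
operators are therefore
\[
\mathcal L_1=\sum_{i,j,k,l}\partial_{ab}\partial_{cd},\qquad
\mathcal L_2=-\sum_{i,j,k,l}\partial_{ad}\partial_{cb}.
\]
The determinant is antisymmetric in its columns, so
$\partial_{ab}\partial_{cd}\det=-\partial_{ad}\partial_{cb}\det$. Thus
$\mathcal L_1\det=\mathcal L_2\det$. Since $\mathcal L_1$ and $\mathcal L_2$ commute, it follows that
$e^{\mathcal L_1}\det=e^{\mathcal L_2}\det$. \qed

\subsection{General case: proof of Proposition~\ref{prop:exp}}

Let $c_{ps}$ be the coefficient of $t^pu^s$ in
\[
e^{-tu}\sum_{a,b=0}^m\frac{t^au^b}{a!\,b!}\,\E x^a\bar x^b .
\]
Only moments of order at most $2m$ appear. By \eqref{moments}, $c_{00}=1$, $c_{ps}=0$ for
$p+s\in\{1,2\}$, and $c_{22}=\frac14\E|x|^4-1+\frac12=\kappa/4$.

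Let $g$ be a standard complex Gaussian variable. For $a,b\le m$ we have
\begin{equation}\label{one}
\E x^a\bar x^b=\sum_{p,s=0}^mc_{ps}\,\E\,\partial_g^p\partial_{\bar g}^s\,(g^a\bar g^b).
\end{equation}
Indeed, the exponential generating function of the right side is
$\sum c_{ps}t^pu^s\E e^{tg+u\bar g}=e^{tu}\sum c_{ps}t^pu^s$, so \eqref{one} is just the
definition of $c_{ps}$. The polynomial $D$ has degree at most $m$ in each entry, and the
entries are independent. Applying \eqref{one} to each entry in each monomial of
$D\overline D$ gives \eqref{exp}.

Suppose now that an index $k$ occurs exactly once in $\{\nu:\alpha_\nu\ne\beta_\nu\}$,
namely in the position $\nu_0$. Multiply row $k$ of the matrix by $e^{i\varphi}$ and column $k$ by
$e^{-i\varphi}$. This conjugation preserves both $D$ and the law of $G$, and it multiplies
$\partial^\alpha D\,\overline{\partial^\beta D}$ by
$e^{\pm i\varphi(\alpha_{\nu_0}-\beta_{\nu_0})}$. As $\varphi$ is arbitrary, the Gaussian
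expectation of this product is zero. \qed

\section{Asymptotic analysis}\label{sec:as}

All quantities will be compared with
\[
N=\gamma_n\,e^{\sum_j|w_j|^2},\qquad\text{where}\quad
\gamma_k=\prod_{j=0}^{m-1}\frac{(k+j)!}{j!}.
\]
Since $n!/(n-a)!\ge(n!)^{a/n}\ge(n/e)^a$, we have
\begin{equation}\label{gamma}
\gamma_{n-a}\le\gamma_n\Big(\frac{(n-a)!}{n!}\Big)^m\le\gamma_n(e/n)^{ma},\qquad 0\le a\le n.
\end{equation}

\subsection{Gaussian case}

We begin with the term $\alpha=\beta=0$ of \eqref{exp}.

\begin{lem}\label{lem:D}
As $n\to\infty$,
\[
\frac{\|D\|^2}{N}\to L(\zeta):=\Bigg(\prod_{j=0}^{m-1}j!\Bigg)
\frac{\det(K(\zeta_j,\zeta_k))_{j,k=1}^m}{|\Vd(\zeta)|^2}.
\]
Moreover, $L(0)=1$, and $L\equiv1$ if $m=1$.
\end{lem}

\begin{proof}
Put $a=\sqrt n z_0$, $u_j=a+\zeta_j$ and $v_k=a+\omega_k$, with $\zeta,\omega$ bounded. Then
$t=u_j\bar v_k=n|z_0|^2+O(\sqrt n)$. For $\rho>1$,
\[
|1-e^{-t}e_n(t)|\le\rho^{-n}e^{\rho|t|-\Re t}
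=\exp\big\{-n\big(\log\rho-(\rho-1)|z_0|^2\big)+O(\sqrt n)\big\}.
\]
This tends to $0$ if $\rho$ is close enough to $1$. Hence, locally uniformly,
\[
E_{jk}:=e^{-|a|^2-\bar a\zeta_j-a\bar\omega_k}\,e_n(u_j\bar v_k)\to e^{\zeta_j\bar\omega_k}.
\]
The function $\det(E_{jk})/(\Vd(\zeta)\overline{\Vd(\omega)})$ is entire in $(\zeta,\bar\omega)$.
It converges uniformly on each torus $|\zeta_j|=|\omega_j|=jR$, $R>0$, where the denominator does not
vanish. By the maximum principle it converges everywhere. Now take $\omega=\zeta$ in \eqref{AV}
and use $|a|^2+\bar a\zeta_j+a\bar\zeta_j=|w_j|^2-|\zeta_j|^2$ to obtain the limit.

By Cauchy--Binet, the term of lowest degree in $\det(e^{\zeta_j\bar\zeta_k})$ is
$|\Vd(\zeta)|^2/\prod_{j<m}j!$, so $L(0)=1$. For $m=1$ we have $L(\zeta)=K(\zeta,\zeta)=1$.
\end{proof}

Let $Y_k=\Gamma\Gamma^*$, where $\Gamma$ is an $m\times(m+k)$ matrix of independent standard
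complex Gaussians. By \cite{Go}, $Y_k$ has the complex Wishart density
$(C_m\gamma_k)^{-1}(\det Y)^ke^{-\tr Y}$ on positive definite matrices, with $C_m$
independent of $k$. In particular $QQ^*$ has density $C_m^{-1}e^{-\tr Y}$.

\begin{lem}\label{lem:shift}
For every $m\times m$ matrix $H\ge0$, integer $k\geq0$ and measurable function $\phi\ge0$,
\[
\E\big\{\det(H+QQ^*)^k\,\phi(H+QQ^*)\big\}\le\gamma_k\,e^{\tr H}\,\E\phi(Y_k).
\]
\end{lem}

\begin{proof}
The left side is $C_m^{-1}\int_{Y>H}(\det Y)^k\phi(Y)e^{-\tr(Y-H)}dY$. Enlarge the domain to $Y>0$.
\end{proof}

The next lemma controls every term of \eqref{exp}.

\begin{lem}\label{lem:bound}
For every multi-index $\alpha$, we have $\|\partial^\alpha D\|^2\le N(em^2/n)^{|\alpha|}$.
\end{lem}

\begin{proof}
Consider a minor $\mu$ of $w-G$ of order $k=n-a$, where $w\in\mathbb C$. After reordering rows and columns,
$\mu=\pm\det(wP-G')$, where $G'$ is a $k\times k$ standard Gaussian matrix and
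$P=\diag\{I_s,0\}$ for some $s\le k$. Apply \eqref{dual} in dimension $k$ with $A_j=B_j=wP$.
The matrix on its right side splits into $k$ blocks of size $2m$, so
\[
\E|\mu|^{2m}=\E\det(|w|^2+QQ^*)^s\det(QQ^*)^{k-s}\le\E\det(|w|^2+QQ^*)^k
\le\gamma_n\,e^{m|w|^2}(e/n)^{ma}.
\]
The last step uses Lemma~\ref{lem:shift} and \eqref{gamma}.

By the Leibniz rule, $\partial^\alpha D(G)$ is a sum of $m^{|\alpha|}$ terms. Each is zero or
$\pm\mu_1\cdots\mu_m$, where $\mu_j$ is a minor of $w_j-G$ of order $n-a_j$ and
$\sum_ja_j=|\alpha|$. By H\"older's inequality,
\[
\E|\mu_1\cdots\mu_m|^2\le\prod_j\big(\E|\mu_j|^{2m}\big)^{1/m}\le N(e/n)^{|\alpha|}.
\]
The triangle inequality for $\|\cdot\|$ finishes the proof.
\end{proof}

It remains to evaluate the terms that will survive.

\begin{lem}\label{lem:main}
Let $m\ge2$ and $r\ge1$ be fixed, and put $\theta=4\binom m2\lambda_0^4$. If $S$ consists of $r$
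positions whose $2r$ coordinates are all distinct, then
\[
n^{2r}\|\partial_S^2D\|^2=\theta^r\|D\|^2+o(N),
\]
uniformly in $S$. In this lemma and its proof, constants may depend on $r$.
\end{lem}

\begin{proof}
Conjugation by a permutation matrix preserves $D$ and the law of $G$. So we may take
$S=\{(2i-1,2i):i\le r\}$. Define
\[
\mathcal A=\begin{pmatrix}W&-Q\\Q^*&W^*\end{pmatrix},\qquad
b(t,s)=\det\begin{pmatrix}W&-Q&tI&0\\Q^*&W^*&0&0\\0&0&W&-Q\\0&sI&Q^*&W^*\end{pmatrix},
\]
and put $h(W,Q)=\det\mathcal A$ and $p(W,Q)=\partial_t^2\partial_s^2b(0,0)$. These are homogeneous
polynomials, of degrees $2m$ and $4m-4$, in the entries of $W$, $Q$ and their conjugates.

Apply \eqref{dual} with $A_j=w_j+\sum_it_iE_{2i-1,2i}$ and $B_j^*=\bar w_j+\sum_is_iE_{2i,2i-1}$,
where $E_{k,l}$ are the matrix units. Grouping rows and columns by their index in $\{1,\dots,n\}$
makes the matrix on the right side block diagonal, with determinant
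$h^{n-2r}\prod_ib(t_i,s_i)$. Evaluating at $t_i=s_i=0$, with and without the derivatives
$\prod_i\partial_{t_i}^2\partial_{s_i}^2$, we get
\begin{equation}\label{h}
\|D\|^2=\E h^n
\end{equation}
and $\|\partial_S^2D\|^2=\E h^{n-2r}p^r$. By homogeneity,
\begin{equation}\label{diff}
n^{2r}\|\partial_S^2D\|^2-\theta^r\|D\|^2
=n^{2mr}\,\E\big\{h(W,Q)^{n-2r}R(Z,Q/\sqrt n)\big\},\qquad R=p^r-\theta^rh^{2r}.
\end{equation}

The polynomial $R$ vanishes at $(z_0I,\lambda_0V)$ for every unitary $V$. Indeed, conjugation by
$\diag\{V,I,V,I\}$ reduces this claim to $V=I$. There $h=(|z_0|^2+\lambda_0^2)^m=1$ and
\[
b(t,s)=\det\begin{pmatrix}z_0&-\lambda_0&t&0\\\lambda_0&\bar z_0&0&0\\
0&0&z_0&-\lambda_0\\0&s&\lambda_0&\bar z_0\end{pmatrix}^{m}=(1+\lambda_0^2ts)^m,
\]
so $p=\theta$.

Put $\varepsilon=n^{-1/2}+\|QQ^*/n-\lambda_0^2\|_{\op}$. Since $\lambda_0>0$, the polar decomposition of $Q$
shows that $(Z,Q/\sqrt n)$ is within distance $C\varepsilon$ of one of these zeros. The zeros
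$(z_0I,\lambda_0V)$ form a bounded set, so Taylor's formula gives
\[
|R(Z,Q/\sqrt n)|\le C(\varepsilon+\varepsilon^d),\qquad d=4mr .
\]

The determinant of a positive semidefinite matrix is at most the product of the determinants of its
diagonal blocks (Fischer's inequality). Applied to $\mathcal A\mathcal A^*$, with $H=WW^*=W^*W$, this gives
$|h|^2\le\det(H+QQ^*)\det(H+Q^*Q)$. Hence
\[
2|h|^{n-2r}\le\det(H+QQ^*)^{n-2r}+\det(H+Q^*Q)^{n-2r}.
\]
Replacing $Q$ by $Q^*$ changes neither its law nor $\varepsilon$, so these two terms contribute
equally. By Lemma~\ref{lem:shift} and \eqref{gamma}, the modulus of \eqref{diff} is at most
\[
Cn^{2mr}\gamma_{n-2r}\,e^{\tr H}\,\E\{\delta+\delta^d\}\le CN\,\E\{\delta+\delta^d\},\qquad
\delta=n^{-1/2}+\|Y_{n-2r}/n-ZZ^*-\lambda_0^2\|_{\op}.
\]
Finally, $ZZ^*+\lambda_0^2\to I$, while $Y_{n-2r}/n\to I$ in $L^d$ by the law of large numbers.
Thus $\E\{\delta+\delta^d\}\to0$.
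\end{proof}

\subsection{General case: proof of Theorem~\ref{th}}

We claim that
\begin{equation}\label{master}
\frac{\E|D(X)|^2}{N}\to e^{\binom m2\lambda_0^4\kappa}L(\zeta).
\end{equation}
For $m=1$ only the term $\alpha=\beta=0$ remains in \eqref{exp}, and \eqref{master} is
Lemma~\ref{lem:D}. So let $m\ge2$.

In a nonzero term of \eqref{exp}, each position has either $\alpha_\nu=\beta_\nu=0$ or
$\alpha_\nu+\beta_\nu\ge3$. Divide the positions of the second kind into three sets:
\[
S=\{\nu:\alpha_\nu=\beta_\nu=2\},\qquad T=\{\nu:\alpha_\nu=\beta_\nu\ge3\},\qquad
U=\{\nu:\alpha_\nu\ne\beta_\nu\}.
\]
There are at most $(m+1)^2$ choices of $(\alpha_\nu,\beta_\nu)$ at each position. By the
Cauchy--Schwarz inequality and Lemma~\ref{lem:bound}, the terms with given $S,T,U$ therefore
contribute in modulus at most
\begin{equation}\label{weights}
N\,(Cn^{-2})^{|S|}\,(Cn^{-3})^{|T|}\,(Cn^{-3/2})^{|U|}.
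\end{equation}

\emph{Terms with $T\cup U\ne\emptyset$.}
By Proposition~\ref{prop:exp} we may assume that $U$ is closed. A closed set of $u\ge1$ positions
uses at most $v=\min(u,n)$ indices. The number of such sets is thus at most
\[
\binom nv\binom{v^2}{u}\le\Big(\frac{en}{v}\Big)^u(ev)^u=(e^2n)^u .
\]
Summing \eqref{weights}, we bound the total of these terms by
\[
N\,(1+Cn^{-2})^{n^2}\Big[(1+Cn^{-3})^{n^2}\sum_{u\ge0}\big(e^2Cn^{-1/2}\big)^u-1\Big]
=O(Nn^{-1/2}).
\]

\emph{Terms with $T=U=\emptyset$.}
Their sum, divided by $N$, is
\[
\sum_{r\ge0}\Big(\frac\kappa4\Big)^r\sigma_r,\qquad
\sigma_r=\frac1N\sum_{|S|=r}\|\partial_S^2D\|^2 .
\]
Lemma~\ref{lem:bound} gives $\sigma_r\le(em^2)^{2r}/r!$ for all $n$ and $r$. For fixed $r$, there are
$n^{2r}/r!+O(n^{2r-1})$ sets $S$ whose coordinates are all distinct. There are $O(n^{2r-1})$ other sets,
and by Lemma~\ref{lem:bound} they contribute $O(1/n)$ to $\sigma_r$. Lemmas~\ref{lem:D} and~\ref{lem:main}
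then give $\sigma_r\to L(\zeta)\theta^r/r!$. By dominated convergence the series tends to
$L(\zeta)e^{\kappa\theta/4}$, which proves \eqref{master}.

It remains to undo the normalization. From \eqref{master} and
$\gamma_n\sim(n!)^mn^{(m^2-m)/2}/\prod_{j<m}j!$ we obtain
\[
\CF_m(Z)=\frac{n^{(m^2-m)/2}}{\prod_{j<m}j!}\,
\prod_{j=1}^m\Big(\frac{n!}{n^n}\,e^{n|z_j|^2}\Big)\,
\Big(e^{\binom m2\lambda_0^4\kappa}L(\zeta)+o(1)\Big).
\]
For $m=1$ this reads $\CF_1(z_j)\sim n!\,n^{-n}e^{n|z_j|^2}$, and division gives (i).
Taking $\zeta=0$ and using $L(0)=1$ and Stirling's formula gives (ii). \qed

\end{document}
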